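\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\hd}{\hat d}

\title{Minimum Cost Bounded Degree $k$-Edge-Connected Subgraph:\\ $(4,O(1))$-Approximation for Every $k$}
\author{Claude}
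\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum cost bounded degree $k$-edge-connected subgraph problem, we want a cheapest $k$-edge-connected spanning subgraph in which every node $v$ has degree at most $b(v)$. For $k=1$, Singh and Lau \cite{SL15} achieve optimal cost while exceeding each degree bound by one. For general $k$, the known algorithms either double the degree bounds, exceed them by $\Theta(k)$, or fall short of connectivity $k$.

We give a deterministic polynomial-time algorithm that returns a $k$-edge-connected spanning subgraph of cost at most $4$ times the optimum, in which every node $v$ has degree at most $b(v)+O(1)$. The additive term is an absolute constant. The best previous guarantee was degree $\min\{b(v)+3k,\,2b(v)+2\}$ at twice the optimal cost \cite{LZ15}.

The algorithm makes one call to a thin tree subroutine, and the constant comes from the recent strong thin tree theorem \cite{OAI26}. The classical thin trees of \cite{AGMOS17} already give an additive $O(\log n/\log\log n)$ for every $k$.
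\end{abstract}

\tableofcontents

\section{Introduction}

In the \emph{minimum cost bounded degree $k$-edge-connected subgraph} problem, the input is an undirected multigraph $G=(V,E)$ with edge costs $c\ge 0$, a degree bound $b(v)$ for each node $v$, and an integer $k\ge1$. The task is to find a cheapest $k$-edge-connected spanning subgraph $H$ with $\deg_H(v)\le b(v)$ for all $v$. Already for $k=1$ and $b\equiv2$, feasibility is the Hamiltonian path problem. Algorithms are therefore allowed to exceed the degree bounds, and their cost is compared with the optimum of the relaxation
\begin{equation}\label{eq:lp}
\min\Bigl\{\,c(x)\ :\ x(\delta(S))\ge k\ \ \forall\,\emptyset\ne S\subsetneq V,\quad x(\delta(v))\le b(v)\ \ \forall v\in V,\quad x\in[0,1]^E\Bigr\}.
\end{equation}

The case $k=1$ is well understood. Without costs, F\"urer and Raghavachari \cite{FR94} exceed the bounds by one, and Bhattacharya, Farokhnejad, Saranurak and Wang \cite{BFSW26} recently came close to this guarantee in near-linear time. With costs, Goemans \cite{Goe06} obtained optimal cost with additive violation two, and Singh and Lau \cite{SL15} reduced the violation to one.

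For larger $k$, even the guarantee achievable in polynomial time was not known. Lau, Naor, Salavatipour and Singh \cite{LNSS09} obtained cost ratio $2$ with degrees $2b(v)+3$, improved to $2b(v)+2$ in \cite{LV10}. Lau and Singh \cite{LS13} gave the additive bound $b(v)+6k+3$, and Lau and Zhou \cite{LZ15} improved it to $b(v)+3k$. Since a degree bound can be as small as $k$, these results may still double a degree. Kumar and Swamy \cite{KS25}, following Hershkowitz, Klein and Zenklusen \cite{HKZ24}, obtained optimal cost and degrees $b(v)+2$, but their subgraph may be only $(k-2)$- or $(k-3)$-edge-connected. To our knowledge, no algorithm combined connectivity $k$, a constant cost ratio, and additive violation $o(k)$.

\paragraph{Our Results.}
We show that the violation need not depend on $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ and a deterministic polynomial-time algorithm that, given a feasible solution $x^0$ of \eqref{eq:lp}, computes a $k$-edge-connected spanning subgraph $H$ with
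\[
c(H)\le 4\,c(x^0)\qquad\text{and}\qquad \deg_H(v)\le b(v)+A\quad\text{for all }v\in V .
\]
\end{theorem}

Theorem~\ref{thm:main} follows from a reduction to thin trees. An \emph{$\alpha$-thin tree algorithm} takes a $\lambda$-edge-connected multigraph and returns a spanning tree that contains at most an $\alpha/\lambda$ fraction of the edges of every cut.

\begin{theorem}\label{thm:reduction}
Let $\alpha\ge2$. The guarantee of Theorem~\ref{thm:main} can be achieved with $A=220+\min\{k,\lceil2\alpha\rceil\}$, in deterministic polynomial time plus one call to an $\alpha$-thin tree algorithm.
\end{theorem}

A recent preprint \cite{OAI26} achieves $\alpha=O(1)$, which gives Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:reduction} does not depend on that preprint. With the randomized algorithm of \cite{AGMOS17}, it gives $A=O(\log n/\log\log n)$. See Table~\ref{tab:literature} for a comparison with earlier work.

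\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & Cost Ratio & Degree of $v$ & Connectivity\\
\hline\hline
\cite{SL15} & $1$ & $b(v)+1$ & only $k=1$\\ \hline
\cite{LNSS09} & $2$ & $2b(v)+3$ & $k$\\ \hline
\cite{LS13} & $2$ & $b(v)+6k+3$ & $k$\\ \hline
\cite{LV10} & $2$ & $2b(v)+2$ & $k$\\ \hline
\cite{LZ15} & $2$ & $\min\{b(v)+3k,\ 2b(v)+2\}$ & $k$\\ \hline
\cite{KS25} & $1$ & $b(v)+2$ & $k-2$ ($k$ even), $k-3$ ($k$ odd)\\ \hline
\textbf{Ours} & $4$ & $b(v)+O(1)$ & $k$\\ \hline
\end{tabular}
\caption{Algorithms for minimum cost bounded degree $k$-edge-connected subgraphs.\label{tab:literature}}
\end{table}

Because the costs are arbitrary, the theorem also has a purely structural form.

\begin{corollary}\label{cor:distribution}
Let $x\in[0,1]^E$ satisfy $x(\delta(S))\ge k$ for all $\emptyset\neq S\subsetneq V$. Then there is a random spanning subgraph $H$ with $\Pr[e\in H]\le4x_e$ for every edge $e$, which is always $k$-edge-connected and always satisfies $\deg_H(v)\le x(\delta(v))+A$ for all $v$.
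\end{corollary}

\begin{remark}
Our cost ratio is $4$, whereas the algorithms with violation $O(k)$ have ratio $2$. We do not know whether ratio $2$ is possible with constant violation. Our algorithm solves linear programs, so it does not run in near-linear time. We have not optimized the constant $220$.
\end{remark}

\paragraph{Broader Context.}
The algorithms of \cite{LS13,LZ15} handle arbitrary pairwise connectivity requirements, and in that generality the relaxation forces a violation linear in the largest requirement. The following example is from \cite{LS13}. In $K_{2,2k}$, require $k$ edge-disjoint paths between the two nodes of the small side, and one path between all other pairs. The vector $x\equiv1/2$ is feasible and gives these two nodes degree $k$, but every integral solution gives one of them degree at least $3k/2$.

Costs are a separate obstacle. For arborescences, an additive constant is achievable without costs, but the natural relaxation does not support an additive constant together with a constant cost ratio \cite{BKN09}. Theorem~\ref{thm:main} shows that neither obstacle arises for undirected graphs with a uniform requirement.

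\paragraph{Our Framework.}
We build on iterative rounding \cite{Jai01} and relaxation \cite{LNSS09,SL15}. Call a node a \emph{hub} while its degree constraint is still enforced. Iterative rounding gets stuck when every hub has many fractional edges. We show that a stuck solution contains many \emph{twins}: tight cuts whose only undecided edges are two half-edges coming from hubs. View each twin as an edge between its two hubs. A cycle of twins contributes an integer to every cut that still matters, so we can \emph{freeze} it and continue, without charging anything to the hubs.

Costs make this structural statement delicate, because an expensive edge of tiny value cannot be rounded up. Such edges can link tight cuts into long sequences that contain no twin. We therefore replace each edge between non-hubs by two opposite arcs. Roughly, this makes the values double along such a sequence, so the whole sequence holds only a constant amount of fractional mass.

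At the end, we round all frozen edges at once. Each former hub pairs up its frozen edges along a thin tree, and we keep one edge from every twin and one from every pair. The errors caused by nodes outside a cut cancel exactly. Each node inside the cut causes a small error, which it repairs with $O(1)$ of its own unused edges.

Several ingredients have earlier sources. Replacing edges by arcs is due to Khuller and Vishkin \cite{KV94}, and fractional token counting to \cite{BKN09,NRS10}. Our \emph{links} resemble the odd-vertex pairings of Nash-Williams \cite{NW60} and the ghost edges of \cite{HKZ24}. The repair step is a trimming argument in the style of Frank, Kir\'aly and Kir\'aly \cite{FKK03}.

\paragraph{Roadmap for the rest of the paper.}
Part~\ref{part:overview} states three lemmas and derives our results from them. Part~\ref{part:full} proves the lemmas.

\part{Overview}\label{part:overview}

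\section{Notations and Preliminaries}

Let $n=|V|\ge2$ and $m=|E|$. Graphs may have parallel edges but no loops, and all input numbers are rational. We write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, and $\delta_H(S)$ for those among them that belong to $H$. The support of a vector $x$ is $\supp(x)$. A set $S\subseteq V$ is \textbf{proper} if $\emptyset\neq S\neq V$. It \textbf{splits} a set $Q$ if both $Q\cap S$ and $Q-S$ are nonempty. We fix an arbitrary \textbf{root} $r\in V$.

A family of sets is \textbf{laminar} if any two members are disjoint or nested. The \textbf{children} of a member are the maximal members properly contained in it.

\begin{theorem}[Strong thin trees \cite{OAI26}]\label{thm:thin}
There is an absolute constant $C_0$ and a deterministic polynomial-time algorithm that, given an integer $\lambda\geq1$ and a $\lambda$-edge-connected multigraph, returns a spanning tree $T$ with $|\delta_T(S)|\le (C_0/\lambda)\,|\delta(S)|$ for every proper set $S$.
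\end{theorem}

\section{Our Framework}

The algorithm has three steps. The first step pays for a set of edges, and the other two work inside this set and ignore the costs.

\begin{lemma}[Cheap Support]\label{lem:support}
Given a feasible solution $x^0$ of \eqref{eq:lp}, we can compute in polynomial time a vector $x^1$ that is feasible for \eqref{eq:lp} with degree bounds $b+110$ and satisfies $c(\supp(x^1))\le4\,c(x^0)$.
\end{lemma}

The second step produces a half-integral solution of a special shape.

\begin{definition}\label{def:paired}
Let $x\in\{0,\frac12,1\}^E$ satisfy $x(\delta(S))\ge k$ for all proper $S$. Suppose that each edge of value $\frac12$, called a \textbf{half-edge}, is oriented from a \textbf{tail} to a \textbf{head}. Let $\calK$ be a laminar family of proper sets, called \textbf{cells}. We call $(x,\calK)$ a \textbf{paired solution} if the following hold.
\begin{enumerate}
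\item[(P1)] Every cell $C$ has $x(\delta(C))=k$.
\item[(P2)] The half-edges are partitioned into pairs, one for each cell. The heads of the pair of $C$ lie in $C$, and in no cell properly contained in $C$.
\item[(P3)] Every node is the tail of an even number of half-edges.
\end{enumerate}
The \textbf{load} of $v$, written $\load(v)$, is $x(\delta(v))$ plus half the number of half-edges with head $v$.
\end{definition}

\begin{lemma}[Pairing]\label{lem:pairing}
If \eqref{eq:lp} is feasible, then we can compute in polynomial time a paired solution with $\load(v)\le b(v)+110$ for all $v$.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:rounding}
Let $\alpha\ge2$. Given a paired solution $(x,\calK)$, we can compute a $k$-edge-connected spanning subgraph $H\subseteq\supp(x)$ with $\deg_H(v)\le\load(v)+\min\{k,\lceil2\alpha\rceil\}$ for all $v$. This takes polynomial time plus one call to an $\alpha$-thin tree algorithm.
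\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:reduction}.}
Compute $x^1$ by Lemma~\ref{lem:support}. Apply Lemma~\ref{lem:pairing} to the graph $(V,\supp(x^1))$ with bounds $b+110$, and then apply Lemma~\ref{lem:rounding}. The result $H$ lies in $\supp(x^1)$, so it costs at most $4c(x^0)$. Its degrees are at most $b(v)+220+\min\{k,\lceil2\alpha\rceil\}$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Combine Theorems~\ref{thm:reduction} and~\ref{thm:thin}, with $\alpha=\max\{2,C_0\}$.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:distribution}.}
We use the standard duality argument (see \cite{CV02}); it suffices to treat rational $x$, since the subgraphs are finite in number and $x$ can be approached from above. Let $\mathcal H$ be the family of $k$-edge-connected spanning subgraphs with degrees at most $x(\delta(v))+A$. Suppose that $4x$ dominates no convex combination of members of $\mathcal H$. Then a separating hyperplane gives costs $c\ge0$ with $c(H)>4c(x)$ for all $H\in\mathcal H$. This contradicts Theorem~\ref{thm:main} with $b(v)=x(\delta(v))$.\qed

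\part{Full Proofs}\label{part:full}

\section{Basic Building Blocks}\label{sec:blocks}

\paragraph{Roadmap.}
Lemmas~\ref{lem:support} and~\ref{lem:pairing} come from the same algorithm, run in two modes. This section defines the objects that it maintains. Section~\ref{sec:template} describes the algorithm, and Section~\ref{sec:twins} proves that it always makes progress.

\subsection{Configurations}

\begin{definition}
A \textbf{configuration} consists of the following.
\begin{enumerate}
\item A set of \textbf{variables}. Each edge of $G$ is represented either by one undirected variable, which we also call an \textbf{edge}, or by two opposite \textbf{arcs}. Each variable $j$ has a value $x_j\in[0,1]$ and is either \textbf{live} or \textbf{fixed}. Fixed values are $0$ or $1$, except that some edges are \textbf{frozen}: they are fixed at $\frac12$ and oriented.
\item A set $W\subseteq V$ of \textbf{hubs}.
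\item A laminar family $\calK$ of nonempty subsets of $V-r$, called \textbf{cells}.
\end{enumerate}
\end{definition}

An edge \textbf{covers} a set $S$ if exactly one of its endpoints lies in $S$. The orientation of a frozen edge plays no role here. An arc covers $S$ if its head is in $S$ and its tail is not. Let $\cov(S)$ be the total value of the variables that cover $S$. A nonempty set $S\subseteq V-r$ is \textbf{tight} if $\cov(S)=k$. A set is \textbf{hub-free} if it contains no hub.

\begin{invariant}\label{inv}
Every configuration of our algorithm satisfies the following.
\begin{enumerate}
\item[(I1)] $\cov(S)\ge k$ for every nonempty $S\subseteq V-r$.
\item[(I2)] For every hub $v$, no arc is incident on $v$, and $x(\delta(v))\le b(v)$.
\item[(I3)] Every cell is tight and hub-free. It contains no endpoint of a live edge and no head of a live arc.
\item[(I4)] The frozen edges and the cells satisfy (P2) and (P3).
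\end{enumerate}
\end{invariant}

The \textbf{residual LP} has the live variables as unknowns in $[0,1]$, and the inequalities of (I1) and (I2) as constraints. No live variable covers a cell. Hence moving to another feasible point of the residual LP preserves Invariant~\ref{inv}. The \textbf{deficit} of a hub $v$ is $\sum_e(1-x_e)$, summed over the live edges $e$ incident on $v$.

\subsection{Stuck Configurations and Twins}

\begin{definition}
A configuration is \textbf{stuck} if it has a live variable, its live values form a vertex of the residual LP, and the following hold.
\begin{enumerate}
\item[(S1)] Every live edge has value in $(0,1)$, and every live arc has value in $(0,\frac12)$.
\item[(S2)] Every live edge has a hub as an endpoint.
\item[(S3)] Every hub has deficit greater than $110$.
\end{enumerate}
\end{definition}

In a stuck configuration, the \textbf{head} of a live edge is its non-hub endpoint. If both endpoints are hubs, we pick either one as the head. Thus every live variable that covers a hub-free set has its head in that set.

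\begin{definition}
A \textbf{twin} in a stuck configuration is a tight hub-free set $Q$ with two properties.
\begin{enumerate}
\item Every cell is contained in $Q$ or disjoint from $Q$.
\item Exactly two live variables have their heads in $Q$. Both are edges of value $\frac12$, and their other endpoints are two distinct hubs.
\end{enumerate}
\end{definition}

The next lemma drives the algorithm. We prove it in Section~\ref{sec:twins}.

\begin{lemma}\label{lem:twins}
In a stuck configuration, $W\neq\emptyset$, and we can find more than $|W|$ pairwise disjoint twins in polynomial time.
\end{lemma}

\section{Our Algorithmic Template}\label{sec:template}

\subsection{Description of the Algorithm}

The algorithm runs either in \textbf{cost mode} or in \textbf{plain mode}. Initially, every edge of $G$ is a live edge, the values form a feasible solution $x^0$ of \eqref{eq:lp}, $W=V$, and $\calK=\emptyset$. An arc has the cost of the edge that it comes from.

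As long as there is a live variable or a hub, we perform an \textbf{iteration}. First, we move to a vertex of the residual LP that minimizes
\begin{equation}\label{eq:objective}
4\sum_{\text{live edges }e}c_ex_e\;+\;2\sum_{\text{live arcs }j}c_jx_j .
\end{equation}
Then we apply the first of the following rules that is applicable.
\begin{enumerate}
\item If a live variable has value $0$ or $1$, fix it at that value.
\item If a hub has deficit at most $110$, remove it from $W$.
\item If a live edge $e$ has no hub as an endpoint, then in cost mode replace it by two opposite live arcs of value $x_e$, and in plain mode fix it at $1$.
\item If a live arc has value at least $\frac12$, fix it at $1$.
\item Otherwise, the configuration is stuck. Take the twins given by Lemma~\ref{lem:twins}, and view each as an edge between its two hubs. This multigraph on $W$ has more than $|W|$ edges, so it contains a cycle, possibly of length two. For each twin $Q$ on the cycle, make $Q$ a cell, freeze its two edges, and orient them towards $Q$. They form the pair of the new cell.
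\end{enumerate}

\subsection{Correctness}

\begin{claim}
The algorithm maintains Invariant~\ref{inv} and stops after at most $3m+n$ iterations.
\end{claim}

\begin{proof}
Rules 1 and 2 clearly preserve the invariant. Rules 3 and 4 do not decrease $\cov$, and they touch no variable incident on a hub. By (I3), the variables that they change or create have no head in a cell, and an edge that they change has no endpoint in a cell. So (I3) is preserved.

Rule 5 changes no value. The new cells are pairwise disjoint, and each old cell is contained in or disjoint from each of them. So $\calK$ stays laminar. After the freezing, no live variable has its head in a new cell, which gives (I3). The heads of the newly frozen edges were endpoints of live edges, so they lie in no old cell. This gives (P2). Each hub on the cycle is the tail of exactly two new frozen edges, which gives (P3).

Every rule decreases $3\cdot\#\{\text{live edges}\}+\#\{\text{live arcs}\}+|W|$, which is initially $3m+n$.
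\end{proof}

\begin{observation}\label{obs:degree}
When a node $v$ leaves $W$, the total value of its fixed edges plus the number of its live edges is at most $b(v)+110$. At that time $v$ is not the head of a frozen edge.
\end{observation}

\begin{proof}
Add the deficit of $v$ to the inequality in (I2). Heads of frozen edges lie in cells, and cells are hub-free.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:support}.}
Run the algorithm in cost mode. Let $x^1_e$ be the final value of $e$ if $e$ is still an edge, and the larger of the values of its two arcs otherwise. Then $x^1(\delta(S))\ge\cov(S)\ge k$ for every nonempty $S\subseteq V-r$, and hence $x^1(\delta(S))\ge k$ for every proper $S$. Since $x^1\le1$, Observation~\ref{obs:degree} gives $x^1(\delta(v))\le b(v)+110$.

Let $\Phi$ be the value of \eqref{eq:objective} plus the total cost of the variables fixed at a positive value. Initially $\Phi=4c(x^0)$, and at the end $\Phi\ge c(\supp(x^1))$. Re-optimizing does not increase $\Phi$, and replacing an edge by two arcs does not change it. Whenever we fix a variable $j$ at a positive value, its value just before is at least $\frac12$, so its term in \eqref{eq:objective} is at least $c_j$. Hence $\Phi$ never increases.\qed

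\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:pairing}.}
Run the algorithm in plain mode. No arc is ever created, so $\cov(S)=x(\delta(S))$. By Invariant~\ref{inv}, the final pair $(x,\calK)$ is a paired solution. Consider the time when $v$ leaves $W$. An edge at $v$ that is already fixed contributes its value to $\load(v)$, and any other edge contributes at most $1$. Observation~\ref{obs:degree} gives $\load(v)\le b(v)+110$.\qed

\medskip
Section~\ref{sec:time} verifies that both runs take polynomial time.

\section{Searching for Twins: Proof of Lemma~\ref{lem:twins}}\label{sec:twins}

\paragraph{Roadmap.}
Fix a stuck configuration, and let $J$ be its set of live variables. In this section, ``variable'', ``edge'' and ``arc'' always mean live ones, and $x$ is the vector of live values. We first describe $x$ by a laminar family of tight sets. We then group the variables into \emph{blocks}, which account for the hub-free sets of the family. Finally, we show that the blocks can also pay for almost all other sets, with a surplus proportional to the deficits, except at twins.

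\subsection{A Laminar Family of Tight Sets}

For $S\subseteq V-r$, let $\chi_S\in\{0,1\}^J$ indicate the variables that cover $S$.

\begin{claim}\label{claim:laminar}
There is a laminar family $\calL$ of tight sets with the following properties.
\begin{enumerate}
\item The vectors $\chi_S$ for $S\in\calL$ are linearly independent, and $|J|\le|\calL|+|W|$.
\item For each $S\in\calL$, every cell is contained in $S$ or disjoint from $S$.
\item For each $S\in\calL$, the number $\chi_S\cdot x$ is an integer.
\end{enumerate}
\end{claim}

\begin{proof}
We use the uncrossing argument of \cite{Jai01}. The function $\cov$ is the cut function of a digraph. So for all $S,S'$, the difference $\cov(S)+\cov(S')-\cov(S\cap S')-\cov(S\cup S')$ is a nonnegative combination of the values of the live and fixed variables joining $S-S'$ to $S'-S$, each with a positive coefficient. Suppose that $S$ and $S'$ are tight and intersect. By (I1), the sets $S\cap S'$ and $S\cup S'$ are tight and the difference is zero. Live values are positive, so $\chi_S+\chi_{S'}=\chi_{S\cap S'}+\chi_{S\cup S'}$.

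Extend $\calK$ to a maximal laminar family $\calM$ of tight sets. Say that two sets \emph{overlap} if they intersect and are not nested. Suppose that some tight set $S$ has $\chi_S$ outside the span of $\{\chi_{S'}:S'\in\calM\}$. Choose such an $S$ that overlaps the fewest members of $\calM$. By maximality, it overlaps some $S'\in\calM$. Then one of the tight sets $S\cap S'$ and $S\cup S'$ also has its vector outside the span. Since $\calM$ is laminar, both of them overlap fewer members of $\calM$ than $S$ does, a contradiction.

Let $\calL\subseteq\calM$ index a basis of the span. Since $x$ is a vertex with no coordinate equal to $0$ or $1$, the tight cut constraints and the $|W|$ degree constraints have rank $|J|$. This gives Property 1. By (I3), a subset of a cell has $\chi_S=0$, so it is not in $\calL$. This gives Property 2.

Let $S\in\calL$. By (P3), it contains the tails of an even number of frozen edges. By (P2) and Property 2, it contains the heads of an even number of frozen edges. So an even number of frozen edges cover $S$, and the fixed variables contribute an integer to $\cov(S)=k$. This gives Property 3.
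\end{proof}

For $S\in\calL$, let $\nu_S$ be $\chi_S$ minus the sum of the vectors of the children of $S$ in $\calL$. Then
\begin{equation}\label{eq:nu}
\nu_S\ne0\qquad\text{and}\qquad\nu_S\cdot x\in\mathbb Z .
\end{equation}
We call $S\in\calL$ a \textbf{chain set} if it has a child $S'$ with $S'\cap W=S\cap W\neq\emptyset$. Consider a member of $\calL$ that contains a hub and is not a chain set. Either it is the smallest member containing some hub, or it has two children that contain hubs. There are at most $|W|$ members of each kind, so at most $2|W|$ in total.

\subsection{Blocks and Their Wealth}

We partition $J$ into \textbf{blocks} of two kinds.
\begin{itemize}
\item For each maximal hub-free set $Q\in\calL$, the variables with heads in $Q$ form the \textbf{block of $Q$}. Its \textbf{wealth} is the number of these variables minus the number of members of $\calL$ contained in $Q$, including $Q$. A variable of this block is \textbf{exposed} if it covers $Q$.
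\item Each remaining variable forms a \textbf{single} block. Its wealth is $1$, and its variable is exposed.
\end{itemize}
By (S2), every edge is exposed. The total wealth is $|J|$ minus the number of hub-free members of $\calL$. By Claim~\ref{claim:laminar},
\begin{equation}\label{eq:upper}
\text{total wealth}\ \le\ \#\{\text{chain sets}\}+3|W| .
\end{equation}

\begin{claim}\label{claim:wealth}
Consider a block with wealth $s$, with $a$ exposed arcs, and with $h$ edges.
\begin{enumerate}
\item We have $s\ge(a+h)/2$, $s\ge(2a+h)/3$, and $s\ge1$.
\item If it is the block of a set $Q$ and $s=1$, then it has exactly two exposed variables, and their values add up to $1$.
\item If, in addition, both of these are edges of value $\frac12$, then the block has no other variable.
\end{enumerate}
\end{claim}

\begin{proof}
The claim is trivial for a single block, so consider the block of $Q$. For a member $S\subseteq Q$, the vector $\nu_S$ is supported on the block and has entries in $\{0,\pm1\}$. Specifically, suppose that $j$ covers some member inside $Q$. Then $j$ has entry $+1$ at the smallest such member. It has entry $-1$ at the parent of the largest such member, unless $j$ is exposed. It has no other nonzero entry inside $Q$.

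Fix $\theta\in\{\frac12,\frac23\}$, and give each variable of the block one token. An edge pays $\theta$ to the set where it has entry $+1$. An arc pays $1-\theta$ to the set where it has entry $+1$, and $\theta$ to the set where it has entry $-1$.

We check that every member $S\subseteq Q$ receives at least $1$. By \eqref{eq:nu}, $\nu_S$ has at least two nonzero entries. If it has three or more, each pays at least $\frac13$. If it has exactly two, then they are not both arcs with entry $+1$, because two values in $(0,\frac12)$ cannot add up to an integer. So one pays $\theta$ and the other pays at least $1-\theta$.

Each exposed arc keeps $\theta$, each edge keeps $1-\theta$, and no variable pays more than $1$. Hence $s\ge\theta a+(1-\theta)h$. Moreover, $\chi_Q\cdot x$ is a positive integer, so $a+h\ge2$. This gives Properties 1 and 2.

In the situation of Property 3, the count for $\theta=\frac12$ holds with equality. So every $\nu_S$ with $S\subseteq Q$ has exactly two nonzero entries. Let $Q_0\subseteq Q$ be a minimal member of $\calL$. It is covered by exactly two variables, whose values add up to $1$. One of them has value at least $\frac12$, so it is an edge and its value is exactly $\frac12$. Then the other has value $\frac12$ and is an edge as well. Thus $\chi_{Q_0}=\chi_Q$, and independence gives $Q_0=Q$. So the block has $s+1=2$ variables.
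\end{proof}

\subsection{Paying for the Chain Sets}

Let $S$ be a chain set, and let $S'$ be its child that contains its hubs. The \textbf{layer} of $S$ consists of the blocks whose variables have their heads in $S-S'$. These are the blocks of the other children of $S$, and the single blocks whose head lies in $S$ but in no child of $S$. Different chain sets have disjoint layers.

An edge in the layer is \textbf{inner} if its hub lies in $S'$. Otherwise its hub lies outside $S$. An arc \textbf{stops} at $S$ if it covers a child of $S$ but does not cover $S$. Such an arc is exposed, and it stops at no other set. The definition of $\nu_S$ gives the following.

\begin{observation}\label{obs:entries}
The only nonzero entries of $\nu_S$ are:
\begin{itemize}
\item $-1$ for each arc that stops at $S$;
\item $+1$ for each arc that covers $S$ and forms a single block of the layer;
\item $+1$ or $-1$ for each edge that forms a single block of the layer;
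\item $-2$ for each inner edge in the block of a child of $S$.
\end{itemize}
\end{observation}

\paragraph{Moving the Wealth.}
Each exposed arc $j$ pays a \textbf{fee} of $\frac13+\frac{x_j}{18}$ out of the wealth of its block. If $j$ stops at a chain set, the fee goes to that set, and otherwise it is discarded. A fee is less than $\frac{13}{36}$. Claim~\ref{claim:wealth} gives $a\le(3s-h)/2$, so after paying its fees a block retains at least
\begin{equation}\label{eq:retain}
s-\frac{13}{72}(3s-h)\ \ge\ \frac{11}{24}\,s+\frac h6 .
\end{equation}
Each block in the layer of a chain set $S$ now hands all that it retains to $S$. Let $\mu_S=\sum_e(1-x_e)$, summed over the edges in the layer of $S$.

\begin{claim}\label{claim:pay}
Every chain set $S$ receives at least $1+\mu_S/18$, unless its layer consists of the block of a twin. In that case, $S$ receives at least $1$, and $\mu_S=1$.
\end{claim}

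\begin{proof}
Suppose that $q$ arcs stop at $S$, with total value $y$. Their fees bring $S$ the amount $q/3+y/18$. If $y$ is a positive integer, then $q\ge3$ by (S1), and the fees alone bring at least $1$. We use \eqref{eq:nu} and Observation~\ref{obs:entries} throughout.

\medskip\noindent\textbf{Case I: the layer has no edge.}
Here $\mu_S=0$. If $\nu_S$ has no entry $+1$, then $y$ is a positive integer, and we are done. If it has at least two entries $+1$, then each of the corresponding single blocks retains more than $\frac12$, and we are done. Suppose that exactly one arc $j$ has entry $+1$. Then $x_j-y$ is an integer, so $y\ge x_j$ and $q\ge1$. The fees received by $S$ are at least the fee paid by $j$. Together with the block of $j$, they bring at least $1$.

\medskip\noindent\textbf{Case II: the layer has $h\ge1$ edges and total wealth at least $2$.}
By \eqref{eq:retain}, $S$ receives at least $\frac{11}{12}+\frac h6\ge1+\frac h{12}$, and $h\ge\mu_S$.

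\medskip\noindent\textbf{Case III: the layer has an edge and total wealth $1$.}
The layer consists of one block. By Claim~\ref{claim:wealth}, there are three possibilities.
\begin{itemize}
\item \emph{The block is a single edge $e$.} Then $\pm x_e-y$ is an integer, so $q\ge1$. The block pays no fee, so $S$ receives at least $\frac43$, while $\mu_S<1$.

\item \emph{The exposed variables are an edge $e$ and an arc $j$, with $x_e+x_j=1$.} Then $\mu_S=x_j$, and the block retains $\frac23-\frac{x_j}{18}$. If $e$ is not inner, then $y$ is a positive integer, and $S$ receives at least $\frac53-\frac{x_j}{18}$, which suffices. If $e$ is inner, then $2x_e+y$ is an integer, so $y-2x_j$ is an integer. Since $0<2x_j<1$, we get $y\ge2x_j$ and $q\ge1$. So $S$ receives at least
\[
\Bigl(\frac23-\frac{x_j}{18}\Bigr)+\Bigl(\frac13+\frac{2x_j}{18}\Bigr)=1+\frac{\mu_S}{18}.
\]

\item \emph{It is the block of a set $Q$, and the exposed variables are two edges whose values add up to $1$.} Then $\mu_S=1$, and the block retains $1$. If $q\ge1$, then $S$ receives at least $\frac43$. Suppose that $q=0$. Then $\nu_S$ is supported on the two edges and has entries in $\{0,-2\}$. By independence, it is not a multiple of $\chi_Q$. So exactly one of the two edges is inner, and in particular their hubs are distinct. Twice the value of the inner edge is an integer, so both values are $\frac12$. By Claim~\ref{claim:wealth}(3) and Claim~\ref{claim:laminar}(2), $Q$ is a twin.\qedhere
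\end{itemize}
\end{proof}

\subsection{Putting Everything Together}

If $W=\emptyset$, then there are no chain sets, and \eqref{eq:upper} says that the total wealth is at most $0$. But $J\ne\emptyset$, and every block has wealth at least $1$. Hence $W\ne\emptyset$.

Let $\mu=\sum_e(1-x_e)$, summed over all edges, and let $N$ be the number of twins among the maximal hub-free members of $\calL$. These twins are pairwise disjoint. By \eqref{eq:retain}, a block that lies in no layer retains at least $\frac16$ per edge. Together with Claim~\ref{claim:pay}, this gives
\[
\text{total wealth}\ \ge\ \#\{\text{chain sets}\}+\frac{\mu-N}{18}.
\]
Comparing with \eqref{eq:upper}, we get $N\ge\mu-54|W|$. Each edge contributes to the deficits of at most two hubs, so (S3) gives $\mu>55|W|$. Therefore $N>|W|$. Section~\ref{sec:time} shows how to compute $\calL$, which completes the proof of Lemma~\ref{lem:twins}.

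\section{Rounding a Paired Solution: Proof of Lemma~\ref{lem:rounding}}\label{sec:rounding}

\paragraph{Roadmap.}
Fix a paired solution $(x,\calK)$, and write $d(S)=x(\delta(S))$. The two heads of a cell can be different nodes, so choosing between its two half-edges can hurt a cut. Section~\ref{sec:links} shows that every cut can afford this loss. Section~\ref{sec:transfer} shows that, from the viewpoint of any one tail, the loss is at most half of the cut. Section~\ref{sec:choose} chooses the half-edges, and Section~\ref{sec:repair} repairs the remaining errors.

\subsection{Links}\label{sec:links}

The \textbf{link} of a cell is the set of heads of its pair. Let $g(S)$ be the number of cells whose link is split by $S$, and define
\[
\hd(S):=d(S)-\frac{g(S)}2 .
\]
The two \textbf{sides} of a cell $C$ are $C$ and $V-C$. A set \textbf{crosses} $C$ if it splits both sides of $C$.

\begin{observation}\label{obs:links}
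The following hold.
\begin{enumerate}
\item No cell splits a link.
\item If $S$ splits the links of two different cells, then $S$ crosses a cell that contains one of these links and is disjoint from the other.
\item If $S$ crosses a cell and $Q$ is a side of this cell, then $S\cap Q$ and $S\cup Q$ are proper, each of them crosses fewer cells than $S$, and
\[
\hd(S)+k\ \ge\ \hd(S\cap Q)+\hd(S\cup Q).
\]
\end{enumerate}
\end{observation}

\begin{proof}
Let $C$ and $C'$ be cells. By (P2) and laminarity, the link of $C'$ lies inside $C$ if $C'\subseteq C$, and outside $C$ otherwise. This gives Property 1. For Property 2, name the two cells so that $C'\not\subseteq C$. Then $C$ is the required cell.

For Property 3, note that Property 1 gives $g(S)=g(S\cap Q)+g(S\cup Q)$. The inequality now follows from the submodularity of $d$ and from $d(Q)=k$. Neither $S\cap Q$ nor $S\cup Q$ crosses the given cell. Suppose that $S\cap Q$ crosses another cell $C'$. By laminarity, some side $Q'$ of $C'$ is contained in $Q$ or in $V-Q$. As $S\cap Q$ splits $Q'$, we have $Q'\subseteq Q$, and $S$ splits $Q'$. The other side of $C'$ contains $V-Q$, which $S$ also splits. So $S$ crosses $C'$. The argument for $S\cup Q$ follows by taking complements.
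\end{proof}

\begin{claim}\label{claim:robust}
Every proper set $S$ has $\hd(S)\ge k$.
\end{claim}

\begin{proof}
Modulo $2$, the number of half-edges in $\delta(S)$ equals the number with tail in $S$ plus the number with head in $S$. By (P2) and (P3), this is congruent to $g(S)$. So $\hd(S)$ is an integer.

We use induction on the number of cells that $S$ crosses. If it crosses none, then $g(S)\le1$ by Observation~\ref{obs:links}(2). So $\hd(S)\ge k-\frac12$, and integrality gives the claim. Otherwise, Observation~\ref{obs:links}(3) and the induction hypothesis give $\hd(S)\ge k+k-k$.
\end{proof}

\subsection{The View From One Tail}\label{sec:transfer}

A thin tree controls a cut in terms of $d$, but we can only spend $\hd$. The next claim connects the two. Let $N_u$ be the set of heads of the half-edges with tail $u$.

\begin{claim}\label{claim:transfer}
Let $k\ge4$. For every node $u$ and proper set $X$, there is a proper set $Y$ with $Y\cap N_u=X\cap N_u$ and $d(Y)\le2\,\hd(X)$.
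\end{claim}

\begin{proof}
Among the proper sets $Y$ with $Y\cap N_u=X\cap N_u$ and $\hd(Y)\le\hd(X)$, choose one that crosses the fewest cells. It suffices to show that $g(Y)\le d(Y)$, since then $d(Y)\le2\hd(Y)$. If $Y$ crosses no cell, then $g(Y)\le1\le d(Y)$. So assume that it crosses at least one.

Both sides of every crossed cell meet $N_u$. Indeed, suppose that a side $Q$ avoids $N_u$. Then $Y\cup Q$ agrees with $Y$ on $N_u$ and crosses fewer cells. By Observation~\ref{obs:links}(3) and Claim~\ref{claim:robust}, $\hd(Y\cup Q)\le\hd(Y)$. This contradicts the choice of $Y$.

The crossed cells, together with $V$, form a tree under the child relation. For each vertex $t$ of this tree, let $P_t$ be the set $t$ minus its children. The \emph{parts} $P_t$ partition $V$. If $t$ has degree $i$ in the tree, then $V-P_t$ is a disjoint union of $i$ sides of crossed cells. By Observation~\ref{obs:links}, each link lies in one part, and each part contains at most one link split by $Y$.

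Let $w_t$ be the total value of the edges of $\delta(Y)$ with both endpoints in $P_t$. Then $\sum_tw_t\le d(Y)$, and
\begin{equation}\label{eq:wt}
2w_t=d(P_t\cap Y)+d(P_t-Y)-d(P_t).
\end{equation}
We bound $w_t$ in two cases.

\medskip\noindent\textbf{Case I: $t$ has degree one.}
Then $P_t$ is a side of a crossed cell. So $Y$ splits $P_t$ and $d(P_t)=k$. By \eqref{eq:wt}, $w_t\ge k/2\ge2$.

\medskip\noindent\textbf{Case II: $t$ has degree two, $u\notin P_t$, and $P_t$ contains a link split by $Y$.}
Write $V-P_t=Q_1\cup Q_2$, where $Q_1$ and $Q_2$ are disjoint sides of crossed cells and $u\in Q_1$. Since $Q_2$ meets $N_u$, some half-edge joins $Q_1$ to $Q_2$. Hence $d(P_t)=d(Q_1\cup Q_2)\le2k-1$. Both $P_t\cap Y$ and $P_t-Y$ split a link, so each has $d\ge k+\frac12$ by Claim~\ref{claim:robust}. By \eqref{eq:wt}, $w_t\ge1$.

\medskip
Let $\ell$ and $p$ be the numbers of tree vertices in Cases I and II. At most $\ell-2$ tree vertices have degree three or more, and only one part contains $u$. Therefore
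\[
g(Y)\le\ell+(\ell-2)+1+p\le2\ell+p\le\sum_tw_t\le d(Y).\qedhere
\]
\end{proof}

\subsection{Choosing the Half-Edges}\label{sec:choose}

The multigraph with $2x_e$ copies of each edge $e$ is $2k$-edge-connected. One call to the $\alpha$-thin tree algorithm gives a spanning tree $T$ with
\begin{equation}\label{eq:thin}
|\delta_T(S)|\le\frac\alpha k\,d(S)\qquad\text{for every proper }S.
\end{equation}

For each node $u$, we partition the half-edges with tail $u$ into \textbf{couples} of two edges each. Root $T$, and place a token at the head of each of these half-edges. Going from the leaves to the root, pair up the tokens at each node and pass at most one token to its parent. By (P3), no token is left over. The paths in $T$ that join the two heads of the couples of $u$ are edge-disjoint. So any set $Y$ splits the heads of at most $|\delta_T(Y)|$ couples of $u$.

The pairs of the cells and the couples are two perfect matchings on the set of half-edges. Their union is bipartite. Hence there is a set $Z$ of half-edges that contains exactly one edge of every pair and exactly one edge of every couple. Let $H_0$ consist of $Z$ and all edges of value $1$. The half-edges outside $Z$ are \textbf{spare}.

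For a proper set $X$ and a node $u\in X$, let $\bad_u(X)$ be the number of couples of $u$ whose edge in $Z$ has its head in $X$ and whose spare edge has its head outside $X$. Note that at least $\bad_u(X)$ spare edges with tail $u$ lie in $\delta(X)$.

\begin{claim}\label{claim:error}
Every proper set $X$ satisfies
\[
|\delta_{H_0}(X)|\ \ge\ \hd(X)-\sum_{u\in X}\bad_u(X).
\]
Moreover, if $k\ge4$, then $\bad_u(X)\le(2\alpha/k)\,\hd(X)$ for every $u\in X$.
\end{claim}

\begin{proof}
For a half-edge $e$, let $\sigma_e=\frac12$ if $e\in Z$, and $\sigma_e=-\frac12$ otherwise. Then $|\delta_{H_0}(X)|-d(X)$ is the sum of $\sigma_e$ over the half-edges in $\delta(X)$. For a half-edge $e$ with tail $u$ and head $v$, we have the identity of indicators
\[
[e\in\delta(X)]=[v\in X]-[u\in X]+2\,[u\in X,\ v\notin X].
\]
Multiply by $\sigma_e$ and sum over all half-edges. We treat the three terms separately.
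\begin{itemize}
\item Group the first term by cells. A cell contributes $0$ unless $X$ splits its link, and then it contributes at least $-\frac12$. The total is at least $-g(X)/2$.
\item Group the second term by couples. Every couple contributes $0$.
\item Group the third term by couples. A couple contributes $-1$ if it is counted in some $\bad_u(X)$ with $u\in X$, and at least $0$ otherwise.
\end{itemize}
This proves the first statement. For the second, take $Y$ from Claim~\ref{claim:transfer}. The sets $X$ and $Y$ split the heads of the same couples of $u$. By \eqref{eq:thin}, $\bad_u(X)\le|\delta_T(Y)|\le(\alpha/k)\,d(Y)\le(2\alpha/k)\,\hd(X)$.
\end{proof}

\subsection{Repairing the Cuts}\label{sec:repair}

Let $\beta=\min\{k,\lceil2\alpha\rceil\}$. For each node $u$, we maintain a set $R_u$ of spare edges with tail $u$. Initially, $R_u$ contains all of them. Define
\[
\kappa(X):=|\delta_{H_0}(X)|+\sum_{u\in X}\min\bigl\{\beta,\ |R_u\cap\delta(X)|\bigr\}.
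\]

\begin{claim}\label{claim:kappa}
Initially, $\kappa(X)\ge k$ for every proper set $X$.
\end{claim}

\begin{proof}
Let $U=\{u\in X:\bad_u(X)>\beta\}$. A node of $U$ contributes $\beta$ to the sum in $\kappa(X)$, and any other node $u\in X$ contributes at least $\bad_u(X)$. By Claim~\ref{claim:error},
\[
\kappa(X)\ge\beta|U|\qquad\text{and}\qquad\kappa(X)\ge\hd(X)-\sum_{u\in U}\bad_u(X)+\beta|U| .
\]
If $\beta|U|\ge k$, the first inequality suffices. If $U=\emptyset$, the second suffices by Claim~\ref{claim:robust}. In the remaining case $\beta<k$, so $\beta\ge2\alpha$ and $k\geq4$. Claim~\ref{claim:error} then gives $\bad_u(X)\le(\beta/k)\hd(X)$. Since $\beta|U|<k$ and $\hd(X)\ge k$,
\[
\kappa(X)\ \ge\ \hd(X)\Bigl(1-\frac{\beta|U|}k\Bigr)+\beta|U|\ \ge\ k.\qedhere
\]
\end{proof}

The function $\kappa$ comes from a flow network. Replace each edge of $H_0$ by two opposite arcs of capacity $1$. For each node $u$, add a new node $u'$, an arc $u\to u'$ of capacity $\beta$, and an arc of capacity $1$ from $u'$ to the head of each edge of $R_u$. Then $\kappa(X)$ is the least capacity leaving a set whose intersection with $V$ is $X$. The same holds for the term of each node $u$ and its own gadget. Consequently, $\kappa$ and each of its terms are submodular.

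We now delete edges from the sets $R_u$, one at a time, as long as we can keep
\begin{equation}\label{eq:keep}
\kappa(X)\ge k\qquad\text{for every nonempty }X\subseteq V-r .
\end{equation}

\begin{claim}\label{claim:trim}
When no edge can be deleted, $|R_u|\le\beta$ for every node $u$.
\end{claim}

\begin{proof}
Fix $u$ with $R_u\neq\emptyset$. Call a set $X\subseteq V-r$ \emph{critical} if $u\in X$, $\kappa(X)=k$, and $|R_u\cap\delta(X)|\le\beta$. Since no $e\in R_u$ can be deleted, each such $e$ lies in $\delta(X_e)$ for some critical set $X_e$.

Let $X$ and $X'$ be critical, and put $B=R_u\cap\delta(X)$ and $B'=R_u\cap\delta(X')$. The edges of $R_u$ that leave $X\cap X'$ form $B\cup B'$, and those that leave $X\cup X'$ form $B\cap B'$. By submodularity and \eqref{eq:keep}, we have $\kappa(X\cap X')=\kappa(X\cup X')=k$, and the submodular inequality is tight for every term of $\kappa$. For the term of $u$, this reads
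\[
|B|+|B'|=\min\{\beta,|B\cup B'|\}+|B\cap B'| .
\]
Hence $|B\cup B'|\le\beta$, and $X\cap X'$ is critical.

So the intersection of all the sets $X_e$ is critical. Every edge of $R_u$ leaves this intersection, and therefore $|R_u|\le\beta$.
\end{proof}

\paragraph{The Output.}
We return $H=H_0\cup\bigcup_uR_u$. For every nonempty $X\subseteq V-r$, we have $|\delta_H(X)|\ge\kappa(X)\ge k$. So $H$ is $k$-edge-connected. Among the half-edges with tail $v$, exactly half are in $Z$, and at most $\beta$ more are in $R_v$. Every other edge of $H$ at $v$ contributes $1$ to $\load(v)$. Hence $\deg_H(v)\le\load(v)+\beta$, which proves Lemma~\ref{lem:rounding}.

\section{Running Time Analysis}\label{sec:time}

\paragraph{Solving the Residual LP.}
The constraints of (I1) can be separated by minimum cut computations. The data of the residual LP consist of $k$, $b$, $c$ and half-integers, so their encoding length does not grow during the algorithm. An optimal vertex can therefore be found in polynomial time \cite{GLS88}. Each of the two runs has at most $3m+n$ iterations.

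\paragraph{Finding the Twins.}
We grow the family $\calM$ of Claim~\ref{claim:laminar} from $\calK$, one set at a time. It has fewer than $2n$ members. For $P\in\calM\cup\{V-r\}$, the \emph{pieces} of $P$ are the maximal members properly contained in $P$, together with the individual nodes of $P$ that lie in none of them. A new set keeps $\calM$ laminar only if it is a single node, or $V-r$, or a union of at least two but not all pieces of some $P$.

We test the first two kinds directly. For the third kind, we try every $P$, every two pieces to include, and every piece to exclude. For each choice, one minimum cut computation with the pieces contracted decides whether such a union is tight. Once $\calM$ is maximal, Gaussian elimination gives $\calL$, and we inspect its maximal hub-free members.

\paragraph{Rounding.}
Given $T$, the couples and the set $Z$ are found in polynomial time. Condition \eqref{eq:keep} says that every node of $V-r$ can send $k$ units of flow to $r$ in the network of Section~\ref{sec:repair}. So each attempted deletion takes $n-1$ maximum flow computations. Deletions never increase $\kappa$, so each spare edge needs to be tested only once.

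\end{document}
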